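\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\rt}{\rtimes_{\alpha,r}^{\sigma}}
\newcommand{\brt}{\mathbin{\bar{\rtimes}}_{\alpha,r}^{\sigma}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Crossed products over locally compact C*-simple groups]{Reduced twisted crossed products over locally compact C*-simple groups}
\author{Claude}
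\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally compact groups $G$ such that, for every action of $G$ on a unital C*-algebra, restriction and induction give a bijection between maximal ideals of the reduced crossed product and maximal invariant ideals of the algebra. They are exactly the C*-simple groups that act freely on their Furstenberg boundary. The bijection persists for twisted actions whose cocycle comes from a discrete quotient of $G$, so the result contains the theorem of Bryder and Kennedy for discrete groups. It does not persist for arbitrary continuous cocycles: we construct a C*-simple group with free Furstenberg boundary that has a non-simple reduced twisted group C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ is \emph{C*-simple} if $C^*_r(G)$ is a simple C*-algebra. This paper is about what C*-simplicity implies for the ideals of crossed products by $G$ when $G$ is not assumed to be discrete.

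For discrete groups the subject begins with Powers \cite{Powers} and with de la Harpe and Skandalis \cite{HS}. Kalantar and Kennedy \cite{KK} proved that a discrete group is C*-simple exactly when it acts freely on its Furstenberg boundary $\partial_FG$. Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} deduced that the reduced crossed product of a unital C*-algebra $A$ by such a group is simple whenever $A$ has no non-trivial invariant ideals. Extending work of B\'edos and Conti \cite{BC}, Bryder and Kennedy \cite[Theorem 4.3]{BK} then showed that for every twisted action of a discrete C*-simple group, the maps
\begin{equation}\label{eq:corr}
I\mapsto I\cap A,\qquad Y\mapsto Y\brt G
\end{equation}
are mutually inverse bijections between the maximal ideals of $A\rt G$ and the maximal invariant ideals of $A$. Here $Y\brt G$ is the kernel of the map onto the reduced crossed product of $A/Y$. Later work treats non-unital algebras \cite{SuzNU} and groups that need not be C*-simple \cite{KS,GU,HK,BrK}, still for discrete acting groups.

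Much less is known for non-discrete groups. Raum \cite{Raum} showed that C*-simple groups are totally disconnected. Suzuki constructed non-discrete examples \cite{SuzEl}, and proved that every totally disconnected locally compact group is an open subgroup of a C*-simple one \cite{SuzLoc}. Caprace, Le Boudec and Matte Bon \cite{CLM} studied freeness of the action on $\partial_FG$, established it for the Neretin groups, and asked whether it is equivalent to C*-simplicity. Our first theorem shows that the two properties together are precisely what the correspondence \eqref{eq:corr} requires.

Call a cocycle $\sigma$ on $G$ \emph{inflated} if there is an open normal subgroup $N$ such that $\sigma(g,h)$ depends only on $gN$ and $hN$. This includes every ordinary action of a locally compact group (take $N=G$) and every twisted action of a discrete group (take $N=\{e\}$).

\begin{theorem}\label{thm:main}
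For a locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is C*-simple and acts freely on $\partial_FG$.
\item[(ii)] For every twisted C*-dynamical system $(A,G,\alpha,\sigma)$ with $A$ unital and $\sigma$ inflated, the maps \eqref{eq:corr} are mutually inverse bijections between the maximal ideals of $A\rt G$ and the maximal $G$-invariant ideals of $A$.
\item[(iii)] $C(X)\rtimes_rG$ is simple for every minimal compact $G$-space $X$.
\end{enumerate}
\end{theorem}

No exactness, unimodularity or countability is assumed. For discrete $G$, condition (i) is just C*-simplicity by \cite{KK}, and we recover the theorem of Bryder and Kennedy.

\begin{cor}\label{cor:simple}
Let $G$ be a C*-simple locally compact group acting freely on $\partial_FG$, let $A$ be unital and let $\sigma$ be inflated. Then $A\rt G$ is simple if and only if $0$ and $A$ are the only $G$-invariant ideals of $A$.
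\end{cor}

The main implication comes from the next result, which does not assume C*-simplicity. We write $p_K$ for the averaging projection of a compact open subgroup $K$.

\begin{theorem}\label{thm:free}
Let $G$ be a totally disconnected locally compact group acting freely on $\partial_FG$. Let $(A,G,\alpha,\sigma)$ be a twisted C*-dynamical system with $A$ unital and $\sigma$ inflated from $G/N$. For an ideal $I$ of $A\rt G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $I\subset Y\brt G$ for some proper $G$-invariant ideal $Y$ of $A$.
\item[(b)] $I\cap C^*_r(N)=0$.
\item[(c)] The quotient map by $I$ preserves the norm of $p_{K_1}+\dots+p_{K_n}$ for all compact open subgroups $K_1,\dots,K_n$ of $N$.
\end{enumerate}
\end{theorem}

One would like to allow every continuous cocycle in Theorem \ref{thm:main}. This is impossible, already for $A=\CC$.

\begin{theorem}\label{thm:example}
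There is a second countable C*-simple locally compact group $G$ acting freely on $\partial_FG$, and a continuous cocycle $\sigma\colon G\times G\to\{\pm1\}$, such that $C^*_r(G,\sigma)$ is not simple.
\end{theorem}

The example also shows that Corollary \ref{cor:simple} fails for simple non-unital $A$, in contrast with the discrete case \cite{SuzNU}. We do not determine the groups for which all continuous cocycles can be allowed, and we do not address whether either condition in (i) implies the other.

As in \cite{BKKO,BK}, we extend a state to the crossed product of $A\otimes C(\partial_FG)$ and concentrate it at a point of the boundary. In those papers this is done by translating the state. For non-discrete $G$ the crossed product has no unit, and the translates may converge to zero. We therefore have to concentrate the state while keeping it equal to $1$ on a fixed $p_K$. To do so we start from a state attaining the norm of a sum of conjugates of $p_K$. Two classical tools enter: positive superharmonic functions at the spectral radius of a random walk \cite{Woess}, and the variational method for scaling a positive matrix \cite{MO}, which is a form of Lozanovskii's factorization \cite{Loz}. Our Proposition \ref{prop:key} is in the spirit of the approximation of multiplication operators by group elements in boundary representations of negatively curved groups \cite{BM,MGl}, but it uses no geometry.

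Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:loc} we construct the concentrated states. In Section \ref{sec:ideals} we prove Theorems \ref{thm:free} and \ref{thm:main} and give some consequences. Section \ref{sec:example} contains the proof of Theorem \ref{thm:example}.

Ideals are closed and two-sided, and actions are continuous. We fix a left Haar measure $dg$ on $G$ and write $|K|$ for the measure of $K$. The Haar probability measure of a compact subgroup $K$ is $\mu_K$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted C*-dynamical systems}
A twisted C*-dynamical system $(A,G,\alpha,\sigma)$ will consist of a unital C*-algebra $A$, a locally compact group $G$, a point-norm continuous map $\alpha\colon G\to\operatorname{Aut}(A)$ and a norm continuous map $\sigma$ from $G\times G$ to the unitary group of $A$, such that $\sigma(g,e)=\sigma(e,g)=1$ and
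\[
\alpha_g\alpha_h=\Ad\sigma(g,h)\circ\alpha_{gh},\qquad
\sigma(g,h)\sigma(gh,k)=\alpha_g(\sigma(h,k))\sigma(g,hk).
\]
Represent $A$ faithfully and unitally on $H$, and define operators on $L^2(G,H)$ by
\begin{equation}\label{eq:reg}
(a\xi)(t)=\alpha_{t^{-1}}(a)\xi(t),\qquad (u_g\xi)(t)=\sigma(t^{-1},g)\xi(g^{-1}t).
\end{equation}
Then $u_gau_g^*=\alpha_g(a)$ and $u_gu_h=\sigma(g,h)u_{gh}$. We identify $F\in C_c(G,A)$ with $\int F(g)u_g\,dg$. These operators form a $*$-algebra, whose closure is the reduced twisted crossed product $D=A\rt G$; see \cite{PR}. Elements of $A$ and the $u_g$ are multipliers of $D$, and we extend states and representations to multipliers without comment. For a measure $\mu$ on $G$ we put $u(\mu)=\int u_g\,d\mu(g)$.

We use the following standard facts. The crossed product by an open subgroup $L$ is a subalgebra of $D$, and restriction of functions to $L$ extends to a faithful conditional expectation $E_L$ onto it. For an ideal $I$ of $D$ we write $I\cap A=\{a\in A: aD\subset I\}$. For a $G$-invariant ideal $Y$ of $A$ we have
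\begin{equation}\label{eq:cap}
(Y\brt G)\cap A=Y.
\end{equation}
Finally, let $\psi$ be a state on $A$ with GNS representation $\pi_\psi$. Using $\pi_\psi$ in \eqref{eq:reg} gives the induced representation of $D$. Its kernel is $Y\brt G$, where $Y=\bigcap_g\alpha_g(\ker\pi_\psi)$. It has a dense subspace of vectors, indexed by $F\in C_c(G,A)$, whose vector functionals satisfy
\begin{equation}\label{eq:ind}
\omega_F(d)=\psi\big((F^*dF)(e)\big),\qquad d\in C_c(G,A).
\end{equation}

Suppose that $\sigma$ is inflated from $G/N$. Then $\sigma(g,n)=\sigma(n,g)=1$ for $g\in G$ and $n\in N$, so
\begin{equation}\label{eq:conj}
u_gu_nu_g^*=u_{gng^{-1}}.
\end{equation}
The restriction of $u$ to $N$ is a multiple of the regular representation of $N$, and hence $C^*_r(N)\subset D$. If $G$ is totally disconnected, the projections $p_K=u(\mu_K)$, for compact open subgroups $K\subset N$, form an approximate unit of $D$.

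\subsection{Boundary actions}
A compact $G$-space $X$ is a \emph{boundary} if the weak$^*$ closure of the orbit of each probability measure on $X$ contains every point mass. The Furstenberg boundary $\partial_FG$ is the boundary of which all others are quotients. We write $(gf)(x)=f(g^{-1}x)$ for $f\in C(X)$, and $G_x$ for the stabilizer of $x$.

Every non-empty compact convex $G$-space contains a boundary \cite[Chapter III]{Glasner}. Applying this to a state space, we see that every unital commutative $G$-C*-algebra admits an equivariant unital positive map into $C(\partial_FG)$. We also need two theorems.

\begin{theorem}[{Raum \cite[Theorem A]{Raum}}]\label{thm:raum}
Every C*-simple locally compact group is totally disconnected.
\end{theorem}

\begin{theorem}[Le Boudec and Tsankov \cite{LBT}]\label{thm:lbt}
For every locally compact group $G$, the map $x\mapsto G_x$ is continuous on $\partial_FG$ for the Chabauty topology. In particular, $\{x: G_x\cap O\neq\emptyset\}$ is open for each open set $O\subset G$.
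\end{theorem}

Given $(A,G,\alpha,\sigma)$, let $\widetilde D$ be the reduced crossed product of $A\otimes C(\partial_FG)$ by the diagonal twisted action with cocycle $\sigma\otimes1$. This is the natural extension of \cite{BK}. It contains $D$. In its multiplier algebra, $C(\partial_FG)$ commutes with $A$ and $u_gfu_g^*=gf$.

\section{Concentration of states}\label{sec:loc}

In this section $G$ is totally disconnected and $X=\partial_FG$. We do not assume that the action is free.

\begin{defi}
A symmetric, compactly supported probability measure $\mu$ on $G$ is \emph{admissible} with respect to a compact open subgroup $L$ if $\mu=\mu_L*\mu*\mu_L$ and $\mu(L)>0$.
\end{defi}

Fix such $\mu$ and $L$. The set $S=\supp\mu$ is symmetric, and it is a finite union of cosets $sL$, each of positive measure. Let $\Gamma$ be the open subgroup generated by $S$ and put $V=\Gamma/L$. Let $\lambda$ be the representation of $\Gamma$ on $\ell^2(V)$ and put
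\[
P=\int\lambda_s\,d\mu(s),\qquad \rho=\|P\|\in(0,1].
\]
The operator $P$ is self-adjoint and has non-negative matrix entries, so $\rho$ lies in its spectrum. Since $\ell^2(V)\subset L^2(\Gamma)$, the number $\rho$ also lies in the spectrum of $\mu$ as an element of $C^*_r(\Gamma)$.

We begin by transferring a superharmonic function to the boundary.

\begin{lemma}\label{lem:cocycle}
There are strictly positive functions $k_s\in C(X)$, $s\in\Gamma$, such that
\[
k_{st}=k_s\cdot(sk_t),\qquad k_l=1\quad(l\in L),\qquad \int k_s\,d\mu(s)\le\rho .
\]
In particular, $k_s$ depends only on $sL$.
\end{lemma}

\begin{proof}
For $\rho<r\le2$ put $h_r=\sum_{n\ge0}r^{-n}P^n\delta_L$. This is a non-negative $L$-invariant function on $V$ with $h_r(L)\ge1$ and $Ph_r\le rh_r$. Hence
\begin{equation}\label{eq:harnack}
\mu(sL)\,h_r(s^{-1}v)\le 2h_r(v),\qquad s\in S,\ v\in V.
\end{equation}
So at each point of $V$ the functions $h_r/h_r(L)$ are bounded above and away from zero, uniformly in $r$. Let $h$ be a pointwise limit point as $r\downarrow\rho$. It is strictly positive and $L$-invariant, it satisfies \eqref{eq:harnack}, and $Ph\le\rho h$. Choose representatives $g_j$ for $\Gamma\backslash G$, and regard $h$ as a function on $G$ by setting $h(\gamma g_j)=h(\gamma L)$.

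For $s\in\Gamma$ put $c_s(g)=\log h(s^{-1}g)-\log h(g)$. With $G$ acting on functions by left translation, we have
\[
c_{st}=c_s+sc_t,\qquad c_l=0\quad(l\in L),\qquad \int e^{c_s}\,d\mu(s)\le\rho,
\]
where the integral is a finite sum. Each $c_s$ is bounded, by \eqref{eq:harnack} and the first identity, and is fixed by $L\cap sLs^{-1}$. Thus $c_s$ belongs to the C*-algebra $B\subset\ell^\infty(G)$ generated by the bounded functions that are fixed by some open subgroup. The action of $G$ on $B$ is continuous, so there is an equivariant unital positive map $\Theta\colon B\to C(X)$. Put $k_s=\exp\Theta(c_s)$. The two identities follow by linearity and equivariance. The inequality follows from Jensen's inequality $k_s\le\Theta(e^{c_s})$.
\end{proof}

Fix functions $k_s$ as in the lemma. They describe how $\Gamma$ acts on any vector at the top of the spectrum.

\begin{lemma}\label{lem:ground}
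Let $C(X)$ and a unitary representation $u$ of $\Gamma$ act covariantly on a Hilbert space, and let $\xi$ be a unit vector. Then
\begin{equation}\label{eq:schur}
\int\big\|k_s^{-1/2}(u_s-k_s)\xi\big\|^2\,d\mu(s)\le 2\rho-2\langle u(\mu)\xi,\xi\rangle .
\end{equation}
If $\langle u(\mu)\xi,\xi\rangle\ge\rho$, then $u_sf\xi=k_s(sf)\xi$ for all $s\in\Gamma$ and $f\in C(X)$.
\end{lemma}

\begin{proof}
The cocycle identity gives $u_s^*k_s^{-1}u_s=k_{s^{-1}}$. So the integrand equals
\[
\langle k_{s^{-1}}\xi,\xi\rangle-2\operatorname{Re}\langle u_s\xi,\xi\rangle+\langle k_s\xi,\xi\rangle,
\]
and \eqref{eq:schur} follows from Lemma \ref{lem:cocycle} and the symmetry of $\mu$. If $\langle u(\mu)\xi,\xi\rangle\ge\rho$, the continuous integrand vanishes on $S$, so $u_s\xi=k_s\xi$ for $s\in S$. This extends to $\Gamma$ by the cocycle identity, and covariance finishes the proof.
\end{proof}

The next proposition is the main step. It produces vectors that are fixed by different compact open subgroups and yet have compatible distributions on $X$, using only the linear span of the $k_s$.

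\begin{prop}\label{prop:key}
Let $m$ be a probability measure on $X$ such that $U_sf=k_s\cdot(sf)$ defines a unitary representation of $\Gamma$ on $L^2(X,m)$. Let $\mH_0$ be the closed linear span of $\{k_s:s\in\Gamma\}$. For every $\epsilon>0$ there is a probability measure $\nu$ on $X$ with the following property. For each compact open subgroup $K\subset S$ there is a $K$-fixed unit vector $\zeta_K\in\mH_0$ such that
\[
\Big|\langle f\zeta_K,\zeta_K\rangle-\int f\,d\nu\Big|\le\epsilon\|f\|_\infty
\]
for all $K$-invariant $f\in C(X)$.
\end{prop}

\begin{proof}
Write $k_v=k_s$ for $v=sL\in V$. These are unit vectors and $U_sk_v=k_{sv}$, so $\mH_0$ is $\Gamma$-invariant. Let $\delta>0$. Since $P$ has non-negative entries and is unchanged by averaging over $L$ on either side, there is a finitely supported, $L$-invariant unit vector $\theta\ge0$ in $\ell^2(V)$ with $\langle P\theta,\theta\rangle>\rho-\delta$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $s\in S$ and in $K\subset S$.

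\emph{Step 1: scaling.} On strictly positive functions $\beta$ on $\supp\theta$, consider
\[
\Psi(\beta)=\sum_v\theta(v)^2\log\beta(v)-\frac12\Big\|\sum_v\beta(v)k_v\Big\|^2 .
\]
This function is strictly concave. Since $\langle k_v,k_w\rangle\ge0$, it is at most $\sum_v(\theta(v)^2\log\beta(v)-\beta(v)^2/2)$. It therefore attains its maximum at a unique $\beta$, which is $L$-invariant by uniqueness. Extend $\beta$ by zero to $V$ and put
\[
\eta=\sum_v\beta(v)k_v,\qquad \kappa(v)=\langle k_v,\eta\rangle\quad(v\in V).
\]
Then $\eta$ is a strictly positive continuous function, $\kappa>0$, and both are $L$-invariant. The vanishing of the derivative of $\Psi$ at $\beta$ says that
\begin{equation}\label{eq:scale}
\theta(v)^2=\beta(v)\kappa(v),\qquad v\in V.
\end{equation}
Summing over $v$ gives $\|\eta\|=1$. Define probability measures
\[
\nu=\eta^2m,\qquad \nu_v=\kappa(v)^{-1}k_v\eta\,m .
\]
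By \eqref{eq:scale}, $\nu=\sum_v\theta(v)^2\nu_v$. For real $f\in C(X)$ put $(Rf)(v)=\int f\,d\nu_v$ and
\begin{align}
\Var(f)&=\sum_v\theta(v)^2\int|f-Rf(v)|^2\,d\nu_v=\|f\eta\|^2-\|\theta\,Rf\|^2\label{eq:var1}\\
&=\frac12\sum_v\theta(v)^2\iint|f(x)-f(y)|^2\,d\nu_v(x)\,d\nu_v(y).\label{eq:var2}
\end{align}
In particular $\|\theta\,Rf\|\le\|f\eta\|$. The vector $f'=\sum_v\beta(v)Rf(v)k_v$ lies in $\mH_0$. At each point $x$, the quotient $f'/\eta$ is a convex combination of the numbers $Rf(v)$, with weights $\beta(v)k_v(x)/\eta(x)$. Jensen's inequality and \eqref{eq:scale} give
\begin{equation}\label{eq:dist}
\operatorname{dist}(f\eta,\mH_0)^2\le\int|f-f'/\eta|^2\eta^2\,dm\le\Var(f).
\end{equation}

\emph{Step 2: two approximate identities.} Put $r_s(v)=\kappa(s^{-1}v)/\kappa(v)$. Since $\kappa(s^{-1}v)=\langle k_v,U_s\eta\rangle$, we have
\[
r_s=R(U_s\eta/\eta),\qquad \sum_v\theta(v)^2r_s(v)=\langle\eta,U_s\eta\rangle .
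\]
Also $r_s(v)^{-1}=r_{s^{-1}}(s^{-1}v)$. Expanding as in Lemma \ref{lem:ground}, we get
\[
\int\big\|r_s^{-1/2}(\lambda_s-r_s)\theta\big\|^2\,d\mu(s)=2\langle U(\mu)\eta,\eta\rangle-2\langle P\theta,\theta\rangle .
\]
Add inequality \eqref{eq:schur} for $U$ and $\eta$. The sum of the two integrals is at most $2\delta$. Both integrands depend only on $sL$, and the functions $k_s$ with $s\in S$ are uniformly bounded. Hence, for $s\in S$,
\begin{equation}\label{eq:two}
\|U_s\eta-k_s\eta\|=o(1),\qquad \big\|r_s^{-1/2}(\lambda_s-r_s)\theta\big\|=o(1).
\end{equation}
The first estimate and the bound $\|\theta\,Rf\|\le\|f\eta\|$ give
\begin{equation}\label{eq:three}
\|\theta\,(r_s-Rk_s)\|=o(1).
\end{equation}

\emph{Step 3: $\Var(k_s)=o(1)$ for $s\in S$.} Choose $c>0$ with $k_t\ge c$ for all $t\in S$, and put $T=\{v:r_{s^{-1}}(v)\ge c/2\}$. Since $Rk_{s^{-1}}\ge c$, estimate \eqref{eq:three} for $s^{-1}$ shows that $\|1_T\theta\|=1-o(1)$. On $sT$ we have $r_s\le2/c$. So by \eqref{eq:two},
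\[
\|r_s\theta\|\ge\|1_{sT}\lambda_s\theta\|-(2/c)^{1/2}\big\|r_s^{-1/2}(\lambda_s-r_s)\theta\big\|=1-o(1).
\]
Thus $\|\theta\,Rk_s\|\ge1-o(1)$ by \eqref{eq:three}. On the other hand $\|k_s\eta\|=1+o(1)$ by \eqref{eq:two}. The claim follows from \eqref{eq:var1}.

\emph{Step 4: quadratic averages.} For a compact open subgroup $K\subset S$, define functions on $X$ by
\[
w_K=\Big(\int(U_t\eta)^2\,d\mu_K(t)\Big)^{1/2},\qquad f_K=\Big(\int k_t^2\,d\mu_K(t)\Big)^{1/2}.
\]
Then $w_K$ is a $K$-fixed unit vector, and for $K$-invariant $f\in C(X)$,
\[
\langle fw_K,w_K\rangle=\int\langle fU_t\eta,U_t\eta\rangle\,d\mu_K(t)=\int f\,d\nu .
\]
The triangle inequality in $L^2(K)$ and \eqref{eq:two} give $\|w_K-f_K\eta\|=o(1)$. The same triangle inequality, \eqref{eq:var2} and Step 3 give
\[
\Var(f_K)\le\int\Var(k_t)\,d\mu_K(t)=o(1).
\]
By \eqref{eq:dist}, $\operatorname{dist}(w_K,\mH_0)=o(1)$. The orthogonal projection of $w_K$ onto $\mH_0$ is $K$-fixed, and for small $\delta$ its normalization is the required $\zeta_K$.
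\end{proof}

We can now prove the substitute for \cite[Lemma 2.2]{BK}.

\begin{prop}\label{prop:loc}
Let $(A,G,\alpha,\sigma)$ be a twisted C*-dynamical system with $\sigma$ inflated from $G/N$, and let $I$ be an ideal of $D=A\rt G$ satisfying condition \textup{(c)} of Theorem \ref{thm:free}. For every $x\in X$ and every compact open subgroup $K\subset N$, there is a state $\phi$ on $\widetilde D$ such that $\phi(I)=0$, $\phi(p_K)=1$, and the measure $\phi|_{C(X)}$ is supported on $Kx$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of states $\phi$ on $\widetilde D$ with $\phi(I)=0$ and $\phi(p_K)=1$. It is weak$^*$ compact because $p_K\in\widetilde D$. For $f\in C(X)$, the map $\phi\mapsto\phi(f)=\phi(fp_K)$ is continuous on $\Sigma$. Let $\mathcal F$ be the set of $K$-invariant $f\in C(X)$ with $0\le f\le1$ and $f(x)=1$.

Fix $f\in\mathcal F$ and $\epsilon>0$. As $X$ is a boundary, each probability measure $\nu$ on $X$ satisfies $\int gf\,d\nu>1-\epsilon$ for some $g\in G$. By compactness, $g$ can always be taken from a finite set $\{g_1,\dots,g_n\}$. Put
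\[
K_i=g_iKg_i^{-1}\subset N,\qquad L=\bigcap_iK_i,\qquad \mu=\frac1n\sum_i\mu_{K_i}.
\]
Then $\mu$ is admissible with respect to $L$, and we use the notation above for it. Note that $\Gamma\subset N$.

The element $u(\mu)=\frac1n\sum_ip_{K_i}$ is positive and has norm at least $\rho$. By (c), some state on $D$ vanishes on $I$ and takes a value at least $\rho$ on $u(\mu)$. Extend it to a state on $\widetilde D$. Let $\xi$ be the GNS vector of the extension, and let $m$ be the measure it induces on $X$. By Lemma \ref{lem:ground}, the isometry $f_1\mapsto f_1\xi$ identifies $L^2(X,m)$ with a $\Gamma$-invariant subspace on which $u_s=U_s$. It identifies $\mH_0$ with the closed span of $\{u_s\xi:s\in\Gamma\}$. The vectors annihilated by $I$ form a closed subspace that contains $\xi$ and is invariant under every $u_g$. In particular this subspace contains $\mH_0$.

Take $\nu$ and $\zeta_{K_i}$ from Proposition \ref{prop:key}, and choose $i$ with $\int g_if\,d\nu>1-\epsilon$. The unit vector $\zeta=u_{g_i}^*\zeta_{K_i}$ is annihilated by $I$, and it is $K$-fixed by \eqref{eq:conj}. So its vector state lies in $\Sigma$. Since $g_if$ is $K_i$-invariant,
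\[
\langle f\zeta,\zeta\rangle=\langle(g_if)\zeta_{K_i},\zeta_{K_i}\rangle>1-2\epsilon .
\]

It follows that the closed set $\{\phi\in\Sigma:\phi(f)=1\}$ is non-empty for each $f\in\mathcal F$. These sets have the finite intersection property, because $\mathcal F$ is closed under products. Any $\phi$ in their intersection has the required properties.
\end{proof}

\section{Ideal structure of reduced crossed products}\label{sec:ideals}

We first apply Proposition \ref{prop:loc} to free boundary actions.

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $Y$ is proper, then $C^*_r(N)$ embeds in the reduced crossed product of $A/Y$. So (a) implies (b). An injective $*$-homomorphism is isometric, so (b) implies (c).

Assume (c) and fix $x\in\partial_FG$. For each compact open subgroup $K\subset N$ let $\phi_K$ be a state as in Proposition \ref{prop:loc}. Let $\xi$ be its GNS vector and put $\psi_K=\phi_K|_A$. Let $a\in A$. If $g\in K$, then $u_g\xi=\xi$, so $\phi_K(au_g)=\psi_K(a)$. If $g\notin K$, then $gKx\cap Kx=\emptyset$ because $G_x$ is trivial. The spectral measures of $au_g\xi$ and $\xi$ for $C(\partial_FG)$ are supported on these two sets, so $\phi_K(au_g)=0$. Hence
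\[
\phi_K(F)=\int_K\psi_K(F(g))\,dg,\qquad F\in C_c(G,A).
\]

Let $K$ decrease to $\{e\}$, and pass to a subnet along which $\psi_K$ converges to a state $\psi$ on the unital algebra $A$. Then $|K|^{-1}\phi_K(F)\to\psi(F(e))$ for all $F\in C_c(G,A)$. For fixed $F$, the positive functionals
\[
d\mapsto|K|^{-1}\phi_K(F^*dF),\qquad d\in D,
\]
vanish on $I$, and their norms are at most $|K|^{-1}\phi_K(F^*F)\le\|F^*F\|_\infty$. They converge on $C_c(G,A)$, and therefore on $D$, to the functional $\omega_F$ of \eqref{eq:ind}. Thus every $\omega_F$ vanishes on $I$. So $I$ lies in the kernel $Y\brt G$ of the representation induced from $\pi_\psi$, and $Y\subset\ker\pi_\psi$ is proper.
\end{proof}

C*-simplicity is used only through the next lemma.

\begin{lemma}\label{lem:N}
Let $G$ be C*-simple and let $\sigma$ be inflated from $G/N$. Then $I\cap C^*_r(N)=0$ for every proper ideal $I$ of $A\rt G$.
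\end{lemma}

\begin{proof}
By Theorem \ref{thm:raum}, $C^*_r(N)$ contains an approximate unit for the crossed product. So $J=I\cap C^*_r(N)$ is a proper ideal of $C^*_r(N)$. By \eqref{eq:conj}, it is invariant under the conjugation action of $G$. Let $\pi$ be a non-degenerate representation of $C^*_r(N)$ with kernel $J$. By continuity of induction, $\operatorname{Ind}_N^G\pi$ is a representation of $C^*_r(G)$, and it is faithful because $G$ is C*-simple. Its restriction to $N$ is a direct sum of conjugates of $\pi$, so it vanishes on $J\subset C^*_r(N)\subset C^*_r(G)$. Hence $J=0$.
\end{proof}

For the converse direction we need the following. In the discrete case one uses the quasi-regular representation of an amenable stabilizer. For locally compact groups the stabilizers in $\partial_FG$ are a priori only relatively amenable in the sense of \cite{CM}, and we use Lemma \ref{lem:ground} instead.

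\begin{prop}\label{prop:necessary}
Let $G$ be totally disconnected and let $X=\partial_FG$. If $C(X)\rtimes_rG$ is simple, then $G$ acts freely on $X$.
\end{prop}

\begin{proof}
Suppose that $tx=x$ with $t\ne e$. Choose a compact open subgroup $L$ with $t\notin L$, and put $C=LtL\cup Lt^{-1}L$. For each $g$, the set
\[
\{y:gy\in Ly\}=\{y:G_y\cap Lg\ne\emptyset\}
\]
depends only on $Lg$ and is open by Theorem \ref{thm:lbt}. Hence $\{(g,y)\in C\times X:gy\notin Ly\}$ is compact. Its image under $(g,y)\mapsto(Ly,Lgy)$ misses the diagonal of $(L\backslash X)^2$. So $x$ has an $L$-invariant open neighbourhood $W$ such that
\begin{equation}\label{eq:W}
g\in C,\quad y\in W,\quad gy\in W\quad\Longrightarrow\quad gy\in Ly .
\end{equation}

Choose an $L$-invariant $f\ge0$ in $C(X)$, supported in $W$, with $f(x)=1$. Put
\[
\tau=\mu_L*(\delta_t+\delta_{t^{-1}})*\mu_L,\qquad d=f\,u(\tau)f .
\]
Then $d=d^*=p_Ldp_L$, and $d\in C_c(G,C(X))$ satisfies $d(t)(x)>0$. Thus $d\ne0$, while $E_L(d)=0$. Since $E_L$ is faithful, the negative part $d_-$ is non-zero. By simplicity there are finitely many $a_i,b_i\in C_c(G,C(X))$ with
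\begin{equation}\label{eq:full}
\Big\|p_L-\sum_ia_id_-b_i\Big\|<1 .
\end{equation}

Choose a finitely supported symmetric probability measure $\mu_0$ such that the support of $\mu=\mu_L*\mu_0*\mu_L$ contains $e$, $t$ and the supports of all $a_i$ and $b_i$. Then $\mu$ is admissible, and we use the notation of Section \ref{sec:loc}. As $\rho$ lies in the spectrum of $u(\mu)$, some state on $C(X)\rtimes_rG$ takes the value $\rho$ on $u(\mu)$. Let $\xi$ be its GNS vector. By Lemma \ref{lem:ground}, $p_L\xi=\xi$, and the closure $\mH$ of $C(X)\xi$ is invariant under $C(X)\rtimes_r\Gamma$. This algebra contains all the elements in \eqref{eq:full}.

If $f_1\in C(X)$ is $L$-invariant, then Lemma \ref{lem:ground} and \eqref{eq:W} give
\[
d\,f_1\xi=\Big(f\int k_g\,(gf)(gf_1)\,d\tau(g)\Big)\xi=\Big(f\int k_g\,(gf)\,d\tau(g)\Big)f_1\xi .
\]
The function in the last bracket is non-negative, and the vectors $f_1\xi$ are dense in $p_L\mH$. So $d$ acts on $\mH$ as a positive operator, and $d_-$ acts as zero. This contradicts \eqref{eq:full}, since $p_L\xi=\xi$.
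\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Theorem \ref{thm:raum}, Lemma \ref{lem:N} and Theorem \ref{thm:free}, every proper ideal $I$ of $A\rt G$ is contained in $Y'\brt G$ for some proper invariant ideal $Y'$. Since $A$ is unital, we may take $Y'$ to be a maximal invariant ideal. If $I$ is maximal, then $I=Y'\brt G$, and $I\cap A=Y'$ by \eqref{eq:cap}.

Conversely, let $Y$ be a maximal invariant ideal and let $I$ be a proper ideal containing $Y\brt G$. With $Y'$ as above, \eqref{eq:cap} gives $Y\subset Y'$. Hence $Y=Y'$ and $I=Y\brt G$. So $Y\brt G$ is maximal, and (ii) follows from \eqref{eq:cap}.

Assume (ii), and let $X$ be minimal. Then $0$ is a maximal invariant ideal of $C(X)$, so $0$ is a maximal ideal of $C(X)\rtimes_rG$. This is (iii).

Assume (iii). Taking $X$ to be a point shows that $G$ is C*-simple, hence totally disconnected. Taking $X=\partial_FG$ and applying Proposition \ref{prop:necessary} gives (i).
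\end{proof}

Corollary \ref{cor:simple} is immediate from (ii) and \eqref{eq:cap}. We also obtain a permanence property.

\begin{cor}
If $G$ is C*-simple and acts freely on its Furstenberg boundary, then the same holds for every closed cocompact subgroup $H$ of $G$.
\end{cor}

\begin{proof}
If $Z$ is a minimal compact $H$-space, then $G\times_HZ$ is a minimal compact $G$-space. By the reduced form of Green's imprimitivity theorem \cite{QS}, $C(Z)\rtimes_rH$ is Morita equivalent to $C(G\times_HZ)\rtimes_rG$. So condition (iii) passes from $G$ to $H$.
\end{proof}

\begin{exam}
Suppose that $G$ is an increasing union of open subgroups $G_n$, that $K_n\lhd G_n$ are compact open subgroups decreasing to $\{e\}$, and that each $G_n/K_n$ is C*-simple. Suzuki \cite{SuzEl} proved that $G$ is C*-simple. To see that Theorem \ref{thm:main} applies, we use the criterion \cite[Theorem 1.2]{CLM}: a group acts freely on its Furstenberg boundary exactly when, for each relatively amenable closed subgroup, the Chabauty closure of its conjugacy class contains $\{e\}$.

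Let $H$ be relatively amenable in $G$. Then $H\cap G_n$ is relatively amenable in $G_n$ \cite[Lemma 11]{CM}, so its image in the discrete group $G_n/K_n$ is amenable. By the criterion for $G_n/K_n$, some limit $H_n$ of conjugates of $H$ satisfies $H_n\cap G_n\subset K_n$. Then $H_n\to\{e\}$, as required.
\end{exam}

\section{A non-simple twisted group C*-algebra}\label{sec:example}

We now prove Theorem \ref{thm:example}. The construction alternates amalgamated products, which allow Powers averaging, with wreath products, which carry the cocycle. Suzuki \cite{SuzLoc} uses a similar alternation to obtain C*-simplicity.

We define second countable totally disconnected locally compact groups $W_j\subset H_j$ and compact open subgroups $L_j\subset K_j\subset W_j$. Start with $W_1=K_1=\{\pm1\}$. Given $W_j$ and $K_j$, fix a decreasing neighbourhood basis $(U_{j,n})_n$ of open subgroups of $K_j$. Choose an open subgroup $L_j\subset K_j$ whose image in $K_i$ lies in $U_{i,j}$ for every $i\le j$. Put
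\begin{gather*}
H_j=W_j*_{L_j}(L_j\times\ZZ),\qquad Q_j=\{\pm1\}^{H_j/W_j},\\
W_{j+1}=Q_j\rtimes H_j,\qquad K_{j+1}=Q_j\rtimes K_j .
\end{gather*}
Here $H_j$ has the group topology in which $W_j$ is open, and it acts on the compact group $Q_j$ by permuting coordinates. The maps $K_j\to K_i$ used above are the compositions of the quotient maps $K_{l+1}\to K_l$.

Define open subgroups $N_{i,j}\subset H_j$ by $N_{0,j}=K_j$, and for $j\ge i\ge1$ by
\[
N_{i,i}=H_i,\qquad N_{i,j+1}=Q_j\rtimes N_{i,j}\subset W_{j+1}.
\]
The maps $N_{i,j+1}\to N_{i,j}$ are surjective with compact kernel, so $N_i=\varprojlim_jN_{i,j}$ is locally compact. Each $N_i$ is an open subgroup of $N_{i+1}$. Let $G=\bigcup_iN_i$, with each $N_i$ open, and let $K=N_0$. The following properties are read off from the definitions, for $j\ge1$.
\begin{enumerate}
\item The map $N_j\to H_j$ is onto. The preimages of $W_j$ and $K_j$ are $N_{j-1}$ and $K$, and the kernel is $M_j=\ker(K\to K_j)$.
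\item $M_{j+1}\subset M_j$, $\ N_j/M_{j+1}=Q_j\rtimes H_j$, and $K/M_1=\{\pm1\}$.
\item The preimages $L_j'\subset K$ of the $L_j$ form a neighbourhood basis of $e$, and every neighbourhood of $e$ contains $L_j'$ for all large $j$.
\end{enumerate}

\begin{lemma}\label{lem:powers}
The algebra $D=C(X)\rtimes_rG$ is simple for every minimal compact $G$-space $X$.
\end{lemma}

\begin{proof}
If $d=p_Ldp_L$ for a compact open subgroup $L$, then $E_L(d)=|L|\,d(e)p_L$ for a function $d(e)\in C(X)$ that does not depend on $L$. Indeed, on $C_c(G,C(X))$ this is evaluation at $e$, and the general case follows by continuity. If $d$ is positive and non-zero, then so is $d(e)$. Moreover, $(u_gdu_g^*)(e)$ is a positive multiple of $g\,d(e)$.

Let $I$ be a non-zero ideal. The subalgebras $D_j=C(X)\rtimes_rN_j$ increase and have dense union, so $I$ meets one of them non-trivially. Compressing by a projection $p_L$, we obtain a non-zero positive $d=p_Ldp_L$ in some $I\cap D_j$. By minimality, a finite sum $y\in I$ of conjugates $u_gdu_g^*$ has $y(e)$ strictly positive.

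Take any $j$ so large that $y\in D_{j-1}$ and $y=p_Lyp_L$ for $L=L_j'$. Then $E_L(y)\ge c\,p_L$ for some $c>0$, and $z=y-E_L(y)$ is a limit of functions supported in $N_{j-1}\setminus L$. Let $t\in N_j$ lift a generator of $\ZZ\subset H_j$. It normalizes $L$.

Let $O\subset N_j$ be the preimage of the set of elements of $H_j$ whose reduced form begins with a letter in $W_j\setminus L_j$. The sets $t^iO$, $i\in\ZZ$, are pairwise disjoint, and $(N_{j-1}\setminus L)(N_j\setminus O)\subset O$. In the regular representation of $D_j$, let $q$ be the projection onto the functions supported in $O$. Then $z=qz+(1-q)zq$, and the projections $u_t^iqu_t^{-i}$ are pairwise orthogonal. This gives Powers' estimate \cite{Powers}
\[
\Big\|\frac1n\sum_{i=1}^nu_t^izu_t^{-i}\Big\|\le\frac{2\|z\|}{\sqrt n}.
\]
For large $n$, the element $\frac1n\sum_{i=1}^nu_t^iyu_t^{-i}$ of $I\cap p_LDp_L$ is therefore at least $\frac c2p_L$. Hence $p_{L_j'}\in I$ for all large $j$, and $I=D$ by (3).
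\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:powers} and Theorem \ref{thm:main}, $G$ is C*-simple and acts freely on $\partial_FG$. It remains to construct $\sigma$.

Let $x_j\in H_j/W_j$ be the trivial coset. Since $W_j$ fixes $x_j$, the formula $(q,w)\mapsto q(x_j)$ defines a character of $Q_j\rtimes W_j=N_{j-1}/M_{j+1}$. We regard it as a continuous character $\varepsilon_j\colon N_{j-1}\to\{\pm1\}$, trivial on $M_{j+1}$. Let $\widetilde G$ be the increasing union of the groups $N_j\times\{\pm1\}$ along the open embeddings
\[
N_{j-1}\times\{\pm1\}\to N_j\times\{\pm1\},\qquad (g,z)\mapsto(g,\varepsilon_j(g)z).
\]
This is a central extension of $G$ by $\{\pm1\}$. For $g\in G$, let $j\ge0$ be least with $g\in N_j$, and put $s(g)=(g,1)\in N_j\times\{\pm1\}$. The section $s$ is continuous. So $\sigma(g,h)=s(g)s(h)s(gh)^{-1}$ is a continuous $\{\pm1\}$-valued cocycle, equal to $1$ on $K\times K$.

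Let $g\in N_j\setminus N_{j-1}$ with $j\ge1$. Let $h\in M_j$ and put $h'=ghg^{-1}\in M_j$. The characters $\varepsilon_i$ with $i<j$ are trivial on $M_j$, so $s(h)=(h,\varepsilon_j(h))$ in $N_j\times\{\pm1\}$, and likewise for $h'$. Thus, in the multiplier algebra of $C^*_r(G,\sigma)$,
\[
u_gu_h=\varepsilon_j(h)\varepsilon_j(h')\,u_{h'}u_g .
\]
If $q\in Q_j$ and $\bar g\in H_j$ are the images of $h$ and $g$, the sign equals $q(x_j)\,q(\bar g^{-1}x_j)$. Now $\bar g\notin W_j$, so $\bar g^{-1}x_j\ne x_j$. Since $M_j$ maps onto $Q_j$, we can choose $h$ so that the sign is $-1$.

Let $p=u(\mu_{M_1})$, a projection in $C^*_r(G,\sigma)$. As $h,h'\in M_1$, we obtain $pu_gp=-pu_gp$. Hence $pu_gp=0$ for every $g\notin K$, and
\[
p\,C^*_r(G,\sigma)\,p=p\,C^*(K)\,p\cong C^*(K/M_1)\cong\CC\oplus\CC .
\]
Non-zero corners of simple C*-algebras are simple, so $C^*_r(G,\sigma)$ is not simple.
\end{proof}

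\begin{cor}
The group $G$ has an action on the algebra $\mK$ of compact operators for which $\mK\rtimes_rG$ is not simple.
\end{cor}

\begin{proof}
Let $G$ act on $\mK=\mK(L^2(G))$ by conjugation with the regular $\sigma$-representation. Since $\bar\sigma=\sigma$, the stabilization trick of Packer and Raeburn \cite{PR} gives $\mK\rtimes_rG\cong\mK\otimes C^*_r(G,\sigma)$.
\end{proof}

\end{document}
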